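# Poincaré–Ponce inequalities without monotonicity: single spheres and the best constant for a general kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez, Li, Tikhonov, Yang and Yuan proved uniform Poincaré–Ponce inequalities of every order in rearrangement-invariant spaces, for radially non-increasing kernels. We remove the monotonicity in dimension $N\ge2$: differences over a single sphere already control the modulus of smoothness, up to the boundary. For first differences in $L^p$, $1<p<\infty$, we determine the best constant, up to a factor depending only on $N$ and $p$, for every short-range kernel invariant under coordinate reflections. In dimension one no symmetry is needed. We also characterize the kernels for which Bourgain–Brezis–Mironescu compactness holds.

## 1. Introduction

Let $Q\subset\mathbb R^N$ be an open axis-parallel cube of side $\ell$, and let $X$ be a rearrangement-invariant (r.i.) Banach function space on $\mathbb R^N$. Functions may be complex valued. Write $\tau_hf=f(\cdot+h)$, $\Delta_h=\tau_h-I$, $\|f\|_{X(U)}=\|f1_U\|_X$ and $Q(k,h)=\{x\in Q:x+kh\in Q\}$. For $f\in X(Q)$ put
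$$d_k(h)=\|\Delta_h^kf\|_{X(Q(k,h))},\qquad \omega_k(f,t)=\sup_{|h|\le t}d_k(h),\qquad E_k(f)=\inf_{\deg P<k}\|f-P\|_{X(Q)}.$$
A measure is *symmetric* if it is invariant under the sign change of each coordinate.

The problem is to find the measures $\nu$, normalized by $\int|h|^{kp}d\nu=1$, for which
$$E_k(f)^p\le C\ell^{kp}\int d_k(h)^p\,d\nu(h),\tag{P}$$
and to find how $C$ depends on $\nu$.

### Previous results

* Following Bourgain, Brezis and Mironescu [2], Ponce [10] treated $k=1$ and $X=L^p$ on Lipschitz domains. For $N\ge2$ and $d\nu_n=|h|^{-p}\rho_n\,dh$, with radial $\rho_n$ concentrating at $0$, he proved (P) for large $n$ by a compactness argument. For $N=1$ this can fail. There he assumed that $\inf_n\int\inf_{\theta_0\le\theta\le1}\rho_n(\theta h)\,dh>0$ for some $\theta_0<1$. His compactness theorem is extended to ball Banach function spaces in [11].
* Domínguez, Li, Tikhonov, Yang and Yuan [5, §1.2] used their $K$-functional principle to prove (P) for all $k$, all r.i. spaces and all $0<p<\infty$, with $C$ independent of the kernel. Their kernels are mixtures of uniform measures on balls, and so are radially non-increasing.
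* Gennaioli and Stefani [6], and Liu and Zhang [7], characterized the kernels for which the limiting formulas hold. For compactness with non-radial kernels, [6] gives sufficient conditions.

To my knowledge, no necessary and sufficient condition was known for (P) or for compactness, even for $N=1$.

### New results

**Theorem 1.** Let $k\ge1$ and $0<p<\infty$. Let $\mu$ be a symmetric probability measure on the closed unit ball such that

1. some convolution power of $\mu$ is not singular with respect to Lebesgue measure;
2. no nonzero homogeneous polynomial of degree $k$ vanishes $\mu$-a.e.

There are $c=c(\mu,k)>0$ and $C=C(\mu,k,p)$ such that, for all $X$, $Q$, $f\in X(Q)$ and $0<t\le c\ell$,
$$\omega_k(f,t)^p\le C\int d_k(th)^p\,d\mu(h).\tag{1}$$
Hence, for every probability measure $\rho$ on $(0,c\ell]$,
$$E_k(f)^p\le C\ell^{kp}\iint \frac{d_k(th)^p}{t^{kp}}\,d\mu(h)\,d\rho(t).\tag{2}$$
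If $N\ge2$, one may take for $\mu$ the uniform measure on the unit sphere. Every rotation-invariant $\nu$ on $\{0<|h|\le c\ell\}$ with $\int|h|^{kp}d\nu<\infty$ then satisfies
$$\inf_{E_k(f)\neq0}\frac{\int d_k(h)^p\,d\nu}{E_k(f)^p}\approx \ell^{-kp}\int|h|^{kp}d\nu,\tag{3}$$
with constants depending only on $N,k,p$.

After Fubini's theorem, the Poincaré–Ponce theorem of [5] is the case of (2) in which $\mu$ is uniform on the ball. (For balls, radii $t\in(c\ell,\ell]$ reduce trivially to $t=c\ell$.) The reverse of (1) is trivial. So the $K$-functional of $(X(Q),\dot W^kX(Q))$, which is equivalent to $\omega_k$, can be replaced by a mean over one sphere in every application of [5, Theorem 1.1] with $N\ge2$.

Now let $k=1$ and $X=L^p$. Define
$$\mathcal E_\nu(f,Q)=\int\|\Delta_hf\|_{L^p(Q(1,h))}^p\,d\nu(h),\qquad \lambda_p(\nu,Q)=\inf_{f\ne\rm const}\frac{\mathcal E_\nu(f,Q)}{\|f-f_Q\|^p_{L^p(Q)}},$$
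where $f_Q$ is the mean of $f$. Define also
$$\Lambda_p(\nu,R)=\inf\int\Big(\sum_l a_l|e^{i\xi_l\cdot h}-1|^2\Big)^{p/2}d\nu(h).$$
This infimum is over finite families with $a_l\ge0$, $\sum a_l=1$ and $|\xi_l|_\infty\ge R$. By concavity,
$$\Lambda_p(\nu,R)=\inf_{|\xi|_\infty\ge R}\int|e^{i\xi\cdot h}-1|^p\,d\nu(h)\qquad\text{if }p\le2.\tag{4}$$

**Theorem 2.** Let $\nu$ be any symmetric measure on $\{0<|h|_\infty\le\ell/8\}$ with $\int|h|^pd\nu<\infty$.

(a) If $1<p<\infty$, then, with constants depending only on $N$ and $p$,
$$\lambda_p(\nu,Q)\approx\Lambda_p(\nu,2\pi/\ell).$$

(b) Let $p=1$ and $\ell=1$, and let $\rho=|h|\nu$ be a probability measure. Put $Z_\xi(h)=|e^{i\xi\cdot h}-1|/|h|$. For every $0<s<1$,
$$c_{N,s}\inf_{|\xi|_\infty\ge2\pi}\|Z_\xi\|_{L^s(\rho)}\le\lambda_1(\nu,Q)\le C_N\inf_{|\xi|_\infty\ge2\pi}\|Z_\xi\|_{L^1(\rho)}.$$

Thus, for $1<p\le2$, the inequality holds if and only if it holds for plane waves. When $N=1$, symmetrizing $\nu$ changes neither side, so symmetry is no restriction.

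**Theorem 3.** Let $1<p<\infty$, and let $\nu_n$ be measures on $\mathbb R^N\setminus\{0\}$ with $\sup_n\int\min(1,|h|^p)\,d\nu_n<\infty$. The following are equivalent.

(A) $\lim_{R\to\infty}\liminf_{n\to\infty}\Lambda_p(\nu_n,R)=\infty$.

(B) Every bounded sequence $(f_n)$ in $L^p(\mathbb R^N)$ with $\sup_n\int\|\Delta_hf_n\|_p^p\,d\nu_n<\infty$ is precompact in $L^p_{\rm loc}$.

If the $\nu_n$ are symmetric and $\nu_n\{|h|>r\}\to0$ for each $r>0$, these are also equivalent to:

(C) Every bounded sequence $(f_n)$ in $L^p(Q)$ with $\sup_n\mathcal E_{\nu_n}(f_n,Q)<\infty$ is precompact in $L^p(Q)$.

For example, let $N=1$ and let $|h|^p\nu$ be uniform on $\{\varepsilon<|h|<\varepsilon+\delta\}$. This kernel is not covered by [5], and Ponce's condition requires $\delta\gtrsim\varepsilon$. Section 6 shows that the exact threshold for (P) is $\delta\gtrsim\varepsilon^2$.

**Scope.** Theorem 2 concerns first differences only, and I do not know whether $s=1$ is allowed in (b). I work on cubes and up to constant factors, so Ponce's asymptotically exact constant on Lipschitz domains is not superseded.

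## 2. Proof of Theorem 1

Step 1 extends Ponce's idea of adding vectors taken from a sphere [10]. Step 3 uses the classical elimination device for Fréchet's functional equation. Related whole-space results on averages and $K$-functionals of powers of the Laplacian are in [1].

We use the lattice property of $X$, its invariance under translations and reflections, and Minkowski's integral inequality. A dilate of an r.i. space is r.i., and no constant will depend on $X$. So we may assume that $t=1$ and $Q=(0,L)^N$, with $L$ large. Extend $f$ by zero, and put
$$D=\int d_k(h)\,d\mu(h),\qquad Q^R=(R,L-R)^N.$$

Let $\mathcal A$ be the commutative algebra of operators $T_\alpha=\int\tau_y\,d\alpha(y)$, where $\alpha$ is a finite signed measure with compact support. Call $T\in\mathcal A$ *controlled* if
$$\|Tf\|_{X(Q^R)}\le CD$$
for some $C$ and $R$ independent of $X,L,f$. By Minkowski's inequality the controlled operators form an ideal. This ideal contains $\int b(h)\Delta_h^k\,d\mu(h)$ for every bounded $b$.

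**Step 1: differences of high order.** By hypothesis 1, some convolution power of $\mu$ dominates a bounded nonzero density $g\ge0$. Since $\mu$ is even, that power also dominates $g(-\cdot)$. The convolution of these two densities is continuous and positive at $0$. Hence $\mu^{*n}\ge c_01_{B_r}\,dx$ for some $n\ge2$ and $c_0,r>0$.

Let $m=nk$. If $u=h_1+\dots+h_n$ with $|h_i|\le1$, then
$$\Delta_u=\sum_i\tau_{h_1+\dots+h_{i-1}}\Delta_{h_i}.$$
Each term in the expansion of the $m$-th power contains some $\Delta_{h_i}^k$ as a factor. So $\Delta_u^m$ is a sum of boundedly many operators $\pm\tau_y\Delta^k_{h_i}$ with $|y|\le mn$. With $R=mn+k$ this gives $\|\Delta_u^mf\|_{X(Q^R)}\le C\sum_id_k(h_i)$. Integrating against $\mu^{\otimes n}$, we get
$$\int_{B_r}\|\Delta_u^mf\|_{X(Q^R)}\,du\le CD.\tag{5}$$

**Step 2: smoothing.** Fix $\varphi\in C_c^\infty(B_r)$ with $\int\varphi=1$. Then
$$(-1)^m\int\varphi(u)\Delta_u^m\,du=I-T_\Phi,\qquad \Phi(y)=\sum_{j=1}^m(-1)^{j+1}\binom mj j^{-N}\varphi(y/j).$$
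Here $\Phi\in C_c^\infty$, and $I-T_\Phi$ is controlled by (5).

**Step 3: derivatives of order $m$.** Let $\partial^\beta=\partial_{i_1}\cdots\partial_{i_m}$ and
$$\mathcal L=\prod_{j=1}^m\big(j\,\partial_{y_{i_j}}-\partial_{u_{i_j}}\big).$$
For smooth $g$, the $j$-th factor annihilates $g(x+y+ju)$. Therefore
$$\mathcal L\big[\Delta_u^mg(x+y)\big]=(-1)^m m!\,\partial^\beta g(x+y).$$
Multiply by $\Phi(y)\varphi(u)$ and integrate by parts. This gives the following identity in $\mathcal A$:
$$m!\,\partial^\beta T_\Phi=\iint\mathcal L\big[\Phi(y)\varphi(u)\big]\,\tau_y\Delta_u^m\,dy\,du.$$
By (5), $\partial^\beta T_\Phi$ is controlled whenever $|\beta|=m$.

**Step 4: lowering the order.** On smooth functions,
$$\Delta_h^k=\int_{[0,1]^k}\tau_{(s_1+\dots+s_k)h}\,(h\cdot\nabla)^k\,ds.\tag{6}$$
By hypothesis 2, the monomials of degree $k$ are linearly independent in $L^2(\mu)$. So for each $|\alpha|=k$ there is a polynomial $b_\alpha$ with $\int b_\alpha(h)(h\cdot\nabla)^kd\mu=\partial^\alpha$. Insert $\tau_{sh}=I+\int_0^s\tau_{vh}(h\cdot\nabla)\,dv$ into (6) and integrate against $b_\alpha\,d\mu$. We obtain
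$$\partial^\alpha=\int b_\alpha(h)\Delta_h^k\,d\mu(h)+\sum_{|\beta|=k+1}A_{\alpha\beta}\,\partial^\beta,\qquad A_{\alpha\beta}\in\mathcal A.$$
Compose this identity with $\partial^\gamma T_\Phi$, where $|\gamma|=j-k$ and $j\ge k$. It shows that if all derivatives of $T_\Phi$ of order $j+1$ are controlled, then so are those of order $j$. Descending from $m$, we find that $\partial^\alpha T_\Phi$ is controlled for $|\alpha|=k$.

Now write $\Delta_u^k=\Delta_u^k(I-T_\Phi)+\Delta_u^kT_\Phi$, and apply (6) to the second term. For some fixed $R_1$,
$$\sup_{|u|\le1}\|\Delta_u^kf\|_{X(Q^{R_1})}\le CD.\tag{7}$$

**Step 5: the boundary.** Fix $|u|\le1$. Reflecting $f$ in a mid-plane of $Q$ does not change $D$. So it suffices to estimate $\Delta_u^kf$ on $U=Q(k,u)\cap(0,L/2]^N$.

By symmetry and hypothesis 2, there is $\delta>0$ such that each set $H_i=\{h\in[0,1]^N:h_i\ge\delta\}$ has positive $\mu$-measure. Choose an integer $J\ge R_1/\delta$ and put
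$$G_i=\frac{(-1)^k}{\mu(H_i)}\int_{H_i}\Delta_h^k\,d\mu(h),\qquad S=\prod_{i=1}^N(I-G_i)^J,\qquad R_2=kNJ.$$
The operator $I-G_i$ involves only translations by $jh$ with $1\le j\le k$ and $h\in H_i$. Hence the measure defining $S$ is supported in $[R_1,R_2]^N$. Telescoping gives $I-S=\sum_iA_iG_i$, where the measures defining $A_i\in\mathcal A$ are supported in $[0,R_2]^N$.

Assume $L/2>R_1+R_2+2k$; this fixes $c$. Then $U+[R_1,R_2]^N\subset Q^{R_1}$, so (7) gives
$$\|S\Delta_u^kf\|_{X(U)}\le CD.$$
Moreover, $x+ju+y\in Q(k,h)$ whenever $x\in U$, $0\le j\le k$, $y\in[0,R_2]^N$ and $h\in H_i$. Hence
$$\|\Delta_u^kA_iG_if\|_{X(U)}\le CD.$$
Adding these estimates proves $\omega_k(f,1)\le CD$.

**Step 6: conclusion.** For $p\ge1$, (1) follows from Jensen's inequality. For $p<1$, use $D\le\omega_k(f,1)^{1-p}\int d_k^p\,d\mu$ and the finiteness of $\omega_k(f,1)$.

Brudnyi's Whitney inequality ([3, Theorem 1], as stated in [5, §1.2]) says that $E_k(f)\le C_{N,k}\,\omega_k(f,\ell)$. Also $\omega_k(f,jt)\le j^k\omega_k(f,t)$ for $j\in\mathbb N$. So $E_k(f)\le C(\ell/t)^k\omega_k(f,t)$, and (2) follows from (1).

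For $N\ge2$, the uniform measure on the sphere satisfies hypothesis 2, and its convolution square is absolutely continuous. Thus (2) gives the lower bound in (3).

For the upper bound take $f=x_1^k$, so that $d_k(h)\le k!\,|h|^k\|1_Q\|_X$. For $h=\ell e_1/(2k)$ the set $Q(k,h)$ is half of $Q$. Therefore
$$2^kE_k(f)\ge d_k(h)\ge\tfrac12k!\,(\ell/2k)^k\|1_Q\|_X.\qquad∎$$

## 3. Extracting frequencies on a torus

Let $\mathbb T=\mathbb R^N/\prod_jt_j\mathbb Z$, where $0<t_j\le1$, with Haar probability measure. Its nonzero frequencies satisfy $|\xi|_\infty\ge2\pi$. We use the Fourier coefficients of $u^{p/2}$ in place of those of $u$.

For $p\ge2$, the next proposition is the usual Mazur-map argument; compare [8]. For $p<2$ it rests on a discrete form of Mironescu's theorem [9] that $u\in W^{1,p}$ implies $|u|^{p/2}\in W^{p/2,2}$. We prove the form we need. Passing to integer multiples of a step is also used for abelian Cayley graphs in [4].

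We first note that, for $0<s\le2$ and $\theta\in\mathbb R$,
$$|e^{i\theta}-1|^s\le5\sum_{n\ge1}n^{-1-s}|e^{in\theta}-1|^2.\tag{8}$$
Indeed, we may assume $0<\theta\le\pi$. Let $J=\lfloor\pi/\theta\rfloor\ge\pi/(2\theta)$. For $n\le J$ we have $|e^{in\theta}-1|\ge2n\theta/\pi$, and $\sum_{n\le J}n^{1-s}\ge J^{2-s}/2$. So the sum in (8) is at least $\frac12(2\theta/\pi)^s\ge\theta^s/5$.

**Proposition 4.** Let $1<p<\infty$ and $r=\min(p,2)$. Let $u\ge0$ satisfy $\|u\|_{L^p(\mathbb T)}\le1$, and put $g=u^{p/2}$ and $a_\xi=|\hat g(\xi)|^2$. For every $h$,
$$\Big(\sum_\xi a_\xi|e^{i\xi\cdot h}-1|^r\Big)^{1/r}\le C_p\|\Delta_hu\|_p.\tag{9}$$
Consequently, for every measure $\nu$ and every $R>0$,
$$\Lambda_p(\nu,R)\Big(\sum_{|\xi|_\infty\ge R}a_\xi\Big)^{p/r}\le C_p\int\|\Delta_hu\|_p^p\,d\nu(h).\tag{10}$$

*Proof.* If $p\ge2$, the left side of (9) equals $\|\Delta_hg\|_2$. We have
$$|\Delta_hg|\le\tfrac p2|\Delta_hu|\,\big(u^{p/2-1}+\tau_hu^{p/2-1}\big),$$
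and Hölder's inequality gives $\|\Delta_hg\|_2\le p\|\Delta_hu\|_p$.

Let $1<p<2$. By (8) and Parseval's identity, it suffices to prove
$$\sum_{n\ge1}n^{-1-p}\|\Delta_{nh}g\|_2^2\le C_p\|\Delta_hu\|_p^p.\tag{11}$$
Translation invariance gives
$$\|\Delta_{nh}g\|_2^2=\int(g-\tau_{nh}g)_+^2+\int(g-\tau_{-nh}g)_+^2.$$
The second term is the first with $-h$ in place of $h$, so we treat only the first. Put
$$W(x)=\sup_{n\ge1}\frac1n\sum_{j=0}^{n-1}|\Delta_hu(x+jh)|.$$
The maximal ergodic inequality for the map $x\mapsto x+h$ gives $\|W\|_p\le\frac p{p-1}\|\Delta_hu\|_p$.

Points with $u(x)=0$ contribute nothing. At the other points, $u(x)-u(x+nh)\le nW(x)$. Since $1-z^{p/2}\le1-z$ on $[0,1]$, we get
$$\big(g(x)-g(x+nh)\big)_+^2\le u(x)^p\min\Big(1,\frac{nW(x)}{u(x)}\Big)^2.$$
Splitting the sum at $n=1/v$ shows that $\sum_nn^{-1-p}\min(1,nv)^2\le C_pv^p$ for all $v\ge0$. Therefore
$$\sum_{n\ge1}n^{-1-p}\big(g(x)-g(x+nh)\big)_+^2\le C_pW(x)^p.$$
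Integration proves (11), and hence (9).

To obtain (10), raise (9) to the power $p$ and integrate against $\nu$. For $p\le2$ use (4). For $p>2$, apply the definition of $\Lambda_p$ to normalized finite subfamilies of $(a_\xi)_{|\xi|_\infty\ge R}$. ∎

For $1<p<\infty$ write $\Lambda=\Lambda_p(\nu,2\pi)$. In the setting of Theorem 2(b) write $\Lambda=\inf_{|\xi|_\infty\ge2\pi}\|Z_\xi\|_{L^s(\rho)}$; constants may then depend on $s$.

**Corollary 5.** For every $F\in L^p(\mathbb T)$,
$$\Lambda\inf_{z\in\mathbb C}\|F-z\|_p^p\le C_p\int\|\Delta_hF\|_p^p\,d\nu(h).$$

*Proof.* Take real and imaginary parts, subtract medians, and take positive and negative parts. None of these operations increases $|\Delta_hF|$. So it suffices to prove $\Lambda\le C\int\|\Delta_hu\|_p^p\,d\nu$ when $u\ge0$, $\|u\|_p=1$ and $|\{u>0\}|\le\frac12$.

For $p>1$, the Cauchy–Schwarz inequality gives $a_0\le\frac12$. Thus $\sum_{\xi\ne0}a_\xi\ge\frac12$, and (10) applies.

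For $p=1$, put instead $a_\xi=\int_0^\infty|\widehat{1_{\{u>y\}}}(\xi)|^2dy$. Again $\sum a_\xi=1$ and $a_0\le\frac12$. The layer-cake formula gives $\sum a_\xi|e^{i\xi\cdot h}-1|^2=\|\Delta_hu\|_1$. By (8), and since $s<1$,
$$\sum_\xi a_\xi|e^{i\xi\cdot h}-1|^s\le5\sum_{n\ge1}n^{-1-s}\min\big(2,n\|\Delta_hu\|_1\big)\le C_s\|\Delta_hu\|_1^s.$$
Divide by $|h|^s$, integrate against $\rho$, and use Jensen's inequality. The result is $\frac12\Lambda^s\le C_s\big(\int\|\Delta_hu\|_1\,d\nu\big)^s$. ∎

## 4. Proof of Theorem 2

By scaling, let $Q=(0,1)^N$.

### The lower bound

A plain cutoff would create an error of order $\|f\|_p^p\int|h|^pd\nu$, which cannot be absorbed. We instead periodize $f$, using periods chosen from $f$ and $\nu$.

Fix $f$ with $\mathcal E=\mathcal E_\nu(f,Q)<\infty$ and extend it by zero. Write $d=d_1$. Note that $d(-h)=d(h)$, and $d(nh)\le n\,d(h)$ for $n\in\mathbb N$.

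Put $\sigma_j=\int|h_j|^pd\nu$. Testing with $\xi=2\pi e_j$ gives
$$\Lambda\le(2\pi)^p\sigma_j.\tag{12}$$
We may therefore assume that every $\sigma_j$ is positive.

**Step 1: choosing the periods.** Let $|h|_\infty\le\frac18$ and $x\in Q(1,2h_je_j)$. Change the signs of the coordinates $h_i$, $i\ne j$, so that the resulting vector $h'$ satisfies $x+h'\in Q$. Then $2h_je_j-h'$ is also obtained from $h$ by sign changes. Hence
$$d(2h_je_j)\le2\sum_{\kappa\in\{\pm1\}^N}d(\kappa_1h_1,\dots,\kappa_Nh_N).$$
By symmetry of $\nu$, we get $\int d(2h_je_j)^pd\nu\le C\mathcal E$. So some $h$ with $0<|h_j|\le\frac18$ satisfies
$$d(2h_je_j)^p\le C|h_j|^p\,\mathcal E/\sigma_j.$$
Let $t_j\in(\frac18,\frac14]$ be the largest integer multiple of $2|h_j|$ not exceeding $\frac14$. Put $b_j=d(t_je_j)$. Since $b_j\le d(2h_je_j)/(8|h_j|)$,
$$\sigma_jb_j^p\le C\mathcal E.\tag{13}$$

**Step 2: periodization.** Let $\Gamma=\prod_jt_j\mathbb Z$, $\mathbb T=\mathbb R^N/\Gamma$ and $\Pi v=\sum_{\gamma\in\Gamma}\tau_\gamma v$. If $v$ vanishes outside $Q$, then $\|\Pi v\|_{L^p(\mathbb T)}\le C\|v\|_{L^p(Q)}$. Put
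$$\eta(x)=\prod_j\eta_j(x_j),\qquad \eta_j(y)=\big(1-|y-\tfrac12|/t_j\big)_+,\qquad F=\Pi(\eta f).$$
Then $\Pi\eta=1$, and $\eta$ is supported in $[\frac14,\frac34]^N$.

On $Q$ we have $F-f=\sum_\gamma(\tau_\gamma\eta)\Delta_\gamma f$. Only the boundedly many $\gamma$ with $|\gamma|_\infty<1$ contribute. For these, moving one coordinate at a time gives $d(\gamma)\le8\sum_jb_j$. Thus
$$\|F-f\|_{L^p(Q)}\le C\sum_jb_j.\tag{14}$$

**Step 3: the energy of $F$.** Let $|h|_\infty\le\frac18$. We have
$$\Delta_hF=\Pi\big((\tau_h\eta)\Delta_hf\big)+\Pi(f\Delta_h\eta).$$
The first term has norm at most $Cd(h)$, because $\tau_h\eta$ is supported in $Q(1,h)$.

For the second term, put
$$\zeta_j(x)=t_j^{-1}1_{(1/2-t_j,\,1/2)}(x_j)\prod_{i\ne j}\eta_i(x_i),\qquad w_j=\int_0^1\tau_{vh}\zeta_j\,dv.$$
Then $\partial_j\eta=\zeta_j-\tau_{-t_je_j}\zeta_j$, so $\Delta_h\eta=\sum_jh_j(w_j-\tau_{-t_je_j}w_j)$. Since $\Pi\tau_{t_je_j}=\Pi$,
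$$\Pi(f\Delta_h\eta)=-\sum_jh_j\,\Pi\big(w_j\,\Delta_{t_je_j}f\big).$$
Here $0\le w_j\le8$. The support of $w_j$ lies in $[\frac18,\frac78]^N\cap\{x_j\le\frac58\}$, which is contained in $Q(1,t_je_j)$. Therefore
$$\|\Delta_hF\|_{L^p(\mathbb T)}\le C\Big(d(h)+\sum_j|h_j|\,b_j\Big).$$
By (13), $\int\|\Delta_hF\|_{L^p(\mathbb T)}^p\,d\nu\le C\mathcal E$.

**Step 4: conclusion.** For every constant $z$ we have $\|f-f_Q\|_{L^p(Q)}\le2\|f-z\|_{L^p(Q)}$. Combining this with (12), (13), (14) and Corollary 5,
$$\Lambda\|f-f_Q\|^p_{L^p(Q)}\le C\Lambda\sum_jb_j^p+C\Lambda\inf_z\|F-z\|^p_{L^p(\mathbb T)}\le C\mathcal E.$$
This proves the lower bounds in (a) and (b).

### The upper bound

Let $Q'=(-1,2)^N$. Let $P_M$ be the operator that averages over each of the $M^N$ congruent subcubes of $Q$. The upper bounds in (a) and (b) are the case $M=1$ of the next lemma.

**Lemma 6.** Let $1\le p<\infty$, let $\nu$ be any measure, and let $A>\Lambda_p(\nu,2\pi M)$. There is a finite sum of exponentials $f$ such that, with $C=C(N,p)$,
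$$\|f-P_Mf\|_{L^p(Q)}=1,\qquad\|f\|_{L^p(Q')}\le C,\qquad\int\|\Delta_hf\|^p_{L^p(Q')}\,d\nu\le CA.$$

*Proof.* If $|\xi|_\infty\ge2\pi M$, then $|P_Me^{i\xi\cdot x}|\le1/\pi$. For $p\le2$, by (4), a multiple of one exponential works.

For $p>2$, choose a family $(a_l,\xi_l)$ whose value in the definition of $\Lambda_p$ is less than $A$. Let $f=\sum_l\pm\sqrt{a_l}\,e^{i\xi_l\cdot x}$, with independent uniform signs. Then
$$\mathbb E\|f-P_Mf\|_{L^p(Q)}^p\ge\big(\mathbb E\|f-P_Mf\|_{L^2(Q)}^2\big)^{p/2}\ge2^{-p}.$$
Khintchine's inequality, applied pointwise, gives
$$\mathbb E\Big[\|f\|_{L^p(Q')}^p+A^{-1}\int\|\Delta_hf\|^p_{L^p(Q')}\,d\nu\Big]\le C.$$
So, for some choice of signs, the bracket is strictly less than $2^{p+1}C\|f-P_Mf\|^p_{L^p(Q)}$. Normalize that $f$. ∎

## 5. Proof of Theorem 3

We may take $Q=(0,1)^N$.

**(A) implies (B).** Multiply $f_n$ by a smooth cutoff supported in a unit cube. The energies stay bounded, because $\sup_n\int\min(1,|h|^p)\,d\nu_n<\infty$. Take the positive and negative parts of the real and imaginary parts, periodize, and divide by a constant. It then suffices to treat $u_n\ge0$ on $\mathbb R^N/\mathbb Z^N$ with $\|u_n\|_p\le1$ and bounded energies.

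By (10) and (A), the functions $g_n=u_n^{p/2}$ satisfy
$$\lim_{R\to\infty}\limsup_{n\to\infty}\sum_{|\xi|_\infty\ge R}|\hat g_n(\xi)|^2=0.$$
So $(g_n)$ is precompact in $L^2$. If $g_n\to g$ in $L^2$ and a.e. along a subsequence, then $u_n\to g^{2/p}$ a.e. and the $L^p$ norms converge. Hence $u_n\to g^{2/p}$ in $L^p$ along that subsequence.

**(A) implies (C).** Fix $M$, and let $\nu_n'$ be the restriction of $\nu_n$ to $\{|h|_\infty\le1/(8M)\}$. Apply Theorem 2 on each subcube of side $1/M$ and sum. This gives
$$\Lambda_p(\nu_n',2\pi M)\,\|f_n-P_Mf_n\|^p_{L^p(Q)}\le C\,\mathcal E_{\nu_n}(f_n,Q).$$
Moreover,
$$\Lambda_p(\nu_n',2\pi M)\ge\Lambda_p(\nu_n,2\pi M)-2^p\nu_n\{|h|_\infty>1/(8M)\},$$
and the last term tends to $0$. Hence $\lim_M\limsup_n\|f_n-P_Mf_n\|_p=0$. Each $P_M$ has finite rank, so $(f_n)$ is precompact.

**Each of (B) and (C) implies (A).** Suppose (A) fails. Since $\Lambda_p(\nu,R)$ is nondecreasing in $R$, there are $A<\infty$ and $n_1<n_2<\cdots$ with $\Lambda_p(\nu_{n_M},2\pi M)<A$ for all $M$.

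Fix a smooth $\chi$ with $1_Q\le\chi\le1_{[-1/2,3/2]^N}$. Put $f_{n_M}=\chi f$, with $f$ given by Lemma 6 for $\nu_{n_M}$ and $M$. Put $f_n=0$ for all other $n$. We have
$$\|\Delta_h(\chi f)\|_{L^p(\mathbb R^N)}\le\|\Delta_hf\|_{L^p(Q')}+C\min(1,|h|)\,\|f\|_{L^p(Q')},$$
so the norms and energies of $f_n$ are bounded. But $\|f_{n_M}-P_Mf_{n_M}\|_{L^p(Q)}=1$, while the contractions $P_M$ converge strongly to the identity. So no subsequence of $(f_{n_M})$ converges in $L^p(Q)$. ∎

## 6. Examples

Throughout, $Q$ is the unit cube.

**Thin shells on the line.** Let $N=1$ and $0<\delta\le\varepsilon\le\frac1{16}$. Let $\rho$ be the uniform probability measure on $\{\varepsilon<|h|<\varepsilon+\delta\}$, and let $\nu=|h|^{-p}\rho$. For every $1\le p<\infty$,
$$\lambda_p(\nu,Q)\approx\min(1,\delta/\varepsilon^2)^p.\tag{15}$$

To see this, let $2\pi\le R\le1/\varepsilon$.

* If $R\le|\xi|\le1/\varepsilon$, then $Z_\xi\ge2R/\pi$ on the support of $\rho$.
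* If $|\xi|>1/\varepsilon$, then $\xi h$ sweeps intervals of length at least $\delta/\varepsilon$. Its distance from $2\pi\mathbb Z$ is then at least $\delta/(8\varepsilon)$ on a set of $\rho$-measure at least $\frac12$. On that set $Z_\xi\gtrsim\delta/\varepsilon^2$.
* In the other direction, $Z_R\le R$ and $Z_{2\pi/\varepsilon}\le2\pi\delta/\varepsilon^2$.

Hence $\inf_{|\xi|\ge R}\|Z_\xi\|_{L^s(\rho)}\approx\min(R,\delta/\varepsilon^2)$ for every $s>0$. Using Jensen's inequality when $p>2$, we get $\Lambda_p(\nu,R)\approx\min(R,\delta/\varepsilon^2)^p$. Theorem 2 now gives (15). For $p>1$ and $\varepsilon\to0$, Theorem 3 shows that compactness holds exactly when $\delta/\varepsilon^2\to\infty$.

**Single plane waves do not suffice for $p>2$.** Let $N=1$ and $\nu=\sum_{j\ge3}(\delta_{2^{-j}}+\delta_{-2^{-j}})$. For each $|\xi|\ge2\pi$, some $j\ge3$ satisfies $|\xi|2^{-j}\in[\pi/4,\pi/2)$. So the infimum in (4) is positive for every $p$, and $\lambda_p>0$ for $1<p\le2$.

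Now take $\xi_l=2\pi2^l$ and $a_l=1/L$ for $0\le l<L$. Then
$$\sum_la_l|e^{i\xi_l2^{-j}}-1|^2\le CL^{-1}\min(1,4^{L-j}).$$
Thus $\Lambda_p(\nu,2\pi)\le CL^{1-p/2}$ for every $L$, and $\lambda_p=0$ for $p>2$.

**Symmetry cannot be dropped from Theorem 2.** Let $N=2$, and let $\nu$ be Lebesgue measure on the two discs of radius $\frac1{32}$ centred at $\pm(\frac1{16},-\frac1{16})$. The Riemann–Lebesgue lemma gives $\Lambda_2(\nu,2\pi)>0$. But the indicator of the corner $(0,\frac1{32})^2$ has zero energy, so $\lambda_2(\nu,Q)=0$.
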